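\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\al}[1]{\mathbf{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Pf}{\operatorname{Pf}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the classification of anticommutative\\
Engel algebras of level at most five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Volkov's classification of the anticommutative Engel
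algebras of degeneration level at most five. It works in every characteristic
and uses neither a nilpotency theorem nor an earlier classification of algebras.
\end{abstract}

\section{Introduction}

This paper is about degenerations of finite-dimensional algebras, which need not
be associative. Informally, $A$ degenerates to $B$ if the structure constants of
$B$ are a limit of the structure constants of $A$ written in varying bases.

Gorbatsevich \cite{gorb91} proposed to measure an algebra by its level, the
length of a longest chain of non-trivial degenerations that begins with it. He
studied anticommutative algebras of the lowest levels in \cite{gorb91,gorb93}.
Level one was settled for arbitrary algebras in \cite{khud13}, and level two in
\cite{kpv19}. Volkov \cite{Vol} then found all anticommutative Engel algebras of
levels three, four and five. In small dimensions his lists can be compared with
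the degeneration graphs in \cite{S90,kppv}.

The proof in \cite{Vol} sorts algebras by the Jordan type of a generic
multiplication operator. It takes from \cite{kpv19} the possible types and the
answer for the smallest one, and it deals with six further types by computations
with structure constants. For five of them it first triangularizes the
multiplication by Kuz'min's theorem \cite{Kuz} on the nilpotency of $3$-Engel
algebras. Non-degenerations are mostly proved with closed sets that are stable
under a Borel subgroup. The hardest of these sets involves seven quadratic
equations \cite[Lemma 6.4]{Vol}.

We prove the same theorem using two observations. The first concerns a
three-dimensional subspace $U$ of an Engel algebra of dimension $n$. If $U$
meets $U^2$, then $U=\la x,y,xy\ra$ for some $x,y$, and for $n\ge6$ there are too
few such subspaces to fill the Grassmannian. As a result, one lemma
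(Lemma~\ref{generic}) disposes of all algebras that are not $2$-Engel, whether
nilpotent or not, apart from three elementary classes. The second observation is
that the property ``every $4\times4$ Pfaffian is a square'' survives
degeneration. Together with the standard invariants it gives every
non-degeneration that we need. In particular, it reduces \cite[Lemma 6.4]{Vol}
to a few lines.

The theorem and the list of algebras are Volkov's, and several of our
contractions also occur in \cite{Vol}. The algebras $T^\lambda$ and their
relation to the dominance order are treated in \cite{kpv19}. For nilpotent Lie
algebras in characteristic other than $2$, the first half of Lemma~\ref{cases}
is due to Khuhirun, Misra and Stitzinger \cite[Theorem 3.1]{KMS}, and the second
case of Lemma~\ref{d2} parallels Section~4 of their paper. The perturbation
argument in Lemma~\ref{cases} goes back to Flanders \cite{Fl} and is also used
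in \cite{Vol}. The Pfaffian form was introduced as an invariant of two-step
nilpotent Lie algebras by Scheuneman \cite{Sch}. The linearization in
Lemma~\ref{M} is classical for $2$-Engel Lie rings, see \cite{Hig}. We prove
everything that we use from these sources. Beyond textbook facts, we quote only
the elementary half of Gerstenhaber's theorem on nilpotent matrices.

\section{Background on degenerations}

In this section we fix the notation and prepare the tools for proving and
excluding degenerations.

The field $\kk$ is algebraically closed, of any characteristic. All algebras are
finite-dimensional and anticommutative, that is, $xx=0$ for all $x$. We write
$n=\dim A$, $L_x(y)=xy$ and $\Ann(A)=\{x\mid xA=0\}$, and we call the elements
of $\Ann(A)$ {\it central}. A subspace $U$ is {\it abelian} if $U^2=0$. The
algebra $A$ is {\it $m$-Engel} if $L_x^m=0$ for all $x$, and {\it Engel} if this
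holds for some $m$. The {\it type} of an Engel algebra is the triple
$(d,s,\nu)$, where
$$
d=\dim A^2,\qquad s=\dim A/\Ann(A),\qquad \nu=\min\{m\mid A\text{ is $m$-Engel}\}.
$$
Products that a multiplication table does not determine are zero. An algebra
described in dimension $m$ keeps its name in every dimension $n\ge m$, where
$n-m$ central basis vectors are added.

The algebra structures on $\kk^n$ form an affine space on which $GL_n(\kk)$ acts
by change of basis. We write $A\to B$, and say that $A$ {\it degenerates} to
$B$, if $B$ lies in the Zariski closure of the orbit of $A$. The degeneration is
{\it non-trivial} if $A\not\cong B$. The relation $\to$ is transitive. Since an
orbit is open in its closure, $A\to B\to A$ implies $A\cong B$.

\begin{Def}
The {\it level} $\lev(A)$ is the greatest length of a chain of non-trivial
degenerations starting at $A$. The {\it infinite level} of $A$ is
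$\lim_{m\to\infty}\lev(A\oplus\kk^m)$, where $\kk^m$ has zero multiplication.
\end{Def}

Every closed condition that is invariant under isomorphism passes from an
algebra to its degenerations. This applies to polynomial identities and to upper
bounds on $d$, $s$ and $\nu$. It applies to the condition that given words in
$x,y,z$ be linearly dependent for all values of $x,y,z$. It also applies to the
existence of an abelian hyperplane, because the hyperplanes form a projective
variety.

We need one more condition of this kind. Let $U$ be a subspace with basis
$x,y,z,w$, and let $[a]$ denote the class of $a$ in $A/U$. In the symmetric
algebra of $A/U$ consider the Pfaffian
$$
\pi(U)=[xy][zw]-[xz][yw]+[xw][yz].
$$
A change of basis in $U$ multiplies it by a nonzero scalar. The condition is
\begin{equation}\label{sq}
\text{for every four-dimensional $U$, $\pi(U)$ is the square of an element of $A/U$.}
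\tag{$*$}
\end{equation}
The squares form a closed set, namely the cone over the image of a projective
space. For fixed $U$, the element $\pi(U)$ is polynomial in the structure
constants. Hence \eqref{sq} is a closed condition.

For a partition $\lambda$ of $n-1$, let $T^\lambda=\la e_1\ra\oplus A_0$, where
$A_0$ is an abelian ideal on which $L_{e_1}$ is nilpotent of Jordan type
$\lambda$. Parts equal to $1$ are omitted from the notation. Recall that
$\lambda$ {\it dominates} $\mu$ if
$\lambda_1+\dots+\lambda_i\ge\mu_1+\dots+\mu_i$ for all $i$. In this case the
nilpotent matrices of type $\mu$ lie in the closure of the set of those of type
$\lambda$ \cite{Ger}. Therefore
\begin{equation}\label{dom}
T^\lambda\to T^\mu\quad\text{if $\lambda$ dominates $\mu$.}
\end{equation}

The {\it forms of $A$} are the alternating forms $(x,y)\mapsto\varphi(xy)$ with
$\varphi\in A^*$. They make up a space of dimension $d$ whose common radical is
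$\Ann(A)$. Conversely, a space $W$ of alternating forms on a space $U$ defines
an algebra $B(W)=U\oplus W^*$. In it $W^*$ is central, and the product of
$x,y\in U$ is $\gamma\mapsto\gamma(x,y)$. If $AA^2=0$, then $A\cong B(W)$, where
$W$ is the space of forms of $A$, considered on $A/\Ann(A)$. We write $e^i$ for
the basis dual to $e_i$, and $e^{ij}=e^i\wedge e^j$.

\begin{lemma}\label{weights}
Let $v_1,\dots,v_n$ be a basis of $A$. Give $v_1,\dots,v_m$ positive integer
weights $w_1,\dots,w_m$ with maximum $\omega\ge2$. Suppose that $v_iv_j$ is a
combination of basis vectors of weight $w_i+w_j$ whenever $w_i+w_j<\omega$. Then
$A$ degenerates to the algebra in which $v_{m+1},\dots,v_n$ are central and each
$v_iv_j$ with $i,j\le m$ is replaced by its component of weight $w_i+w_j$.
\end{lemma}
\begin{proof}
Put $w_k=\omega-\frac12$ for $k>m$. Passing to the basis $t^{2w_k}v_k$
multiplies the structure constant $c_{ij}^k$ by $t^{2(w_i+w_j-w_k)}$. If
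$w_i+w_j<\omega$, then $i,j\le m$, and the exponent is zero whenever
$c_{ij}^k\ne0$. Otherwise the exponent is non-negative, and it is zero only if
$w_i+w_j=w_k=\omega$, which forces $i,j,k\le m$. Now set $t=0$.
\end{proof}

When the choice of $v_{m+1},\dots,v_n$ does not matter, we name only the
weighted vectors.

\begin{coro}\label{tools}
Let $A$ be an Engel algebra.
\begin{enumerate}
\item If a non-abelian subalgebra $B$ has a grading by positive integers, then
$A\to B$.
\item Let $U$ be a subspace of $A$, and let $W\ne0$ be a space of forms on $U$
of the shape $\varphi(xy)$, where $\varphi\in A^*$ and $\varphi(U)=0$. Then
$A\to B(W)$.
\item If $x\ne0$ and $L_x$ has Jordan type $\lambda$ on $A/\la x\ra$, then
$A\to T^\lambda$.
\end{enumerate}
\end{coro}
\begin{proof}
For (1), apply Lemma~\ref{weights} to a homogeneous basis of $B$. For (2),
choose functionals $\varphi_i$ that give a basis of $W$. Give weight $1$ to a
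basis of $U$ and weight $2$ to vectors dual to the $\varphi_i$, and complete the
basis inside $\bigcap\ker\varphi_i$. For (3), take a basis $x,tv_2,\dots,tv_n$
and set $t=0$ in the structure constants.
\end{proof}

We close the section with two facts of linear algebra.

\begin{lemma}\label{engel}
Let $A$ be an Engel algebra.
\begin{enumerate}
\item If $xy\in\la x,y\ra$, then $xy=0$. In particular, $\la x\ra\cap xA=0$.
\item If $A$ has an abelian hyperplane, then $A\cong T^\lambda$ for some $\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $xy=ax+by\ne0$, then $xy$ is an eigenvector of $L_x$ and of $L_y$, with
eigenvalues $b$ and $-a$. So $a=b=0$, a contradiction.

(2) An element of the abelian hyperplane $A_0$ acts on $A/A_0$ by a scalar, and
this scalar must be zero. Hence $A_0$ is an ideal.
\end{proof}

\begin{lemma}\label{prop}
Let $f,g\colon X\to Y$ be linear maps with $\rk g\ge2$. If $f(x)\in\la g(x)\ra$
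whenever $g(x)\ne0$, then $f$ is a scalar multiple of $g$.
\end{lemma}
\begin{proof}
Write $f(x)=c(x)g(x)$ for $x\notin\ker g$. If $g(x)$ and $g(x')$ are independent,
then $c(x)=c(x+x')=c(x')$. If they are proportional, compare both with a third
vector whose image is independent of them. Thus $c$ is constant on
$X\setminus\ker g$, and this set spans $X$.
\end{proof}

\section{The listed algebras and degenerations between them}

In this section we introduce the algebras of the classification and compare them
with one another. Each comes with a number $h$, which will turn out to be its
level. The Heisenberg algebra $\eta_m$ is given by $e_{2i-1}e_{2i}=e_{2m+1}$ for
$1\le i\le m$. Note that $\eta_1=T^2$.

\begin{center}
\begin{minipage}{\textwidth}\centering
Table 1. {\it Heisenberg algebras and algebras with an abelian hyperplane.}\\[3pt]
\small\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
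\hline
notation&type&value of $h$ and dimension\\
\hline
$\kk^n$&$(0,0,1)$&$h=0$\\
$\eta_m$, $2\le m\le5$&$(1,2m,2)$&$h=m$ for $n\ge2m+1$\\
$T^{2,\dots,2}$ with $m$ twos, $1\le m\le5$&$(m,m+1,2)$&$h=m$ for $n\ge2m+1$\\
$T^3$&$(2,3,3)$&$h=2$ for $n=4$; \ $h=3$ for $n\ge5$\\
$T^{3,2}$&$(3,4,3)$&$h=4$ for $n\ge6$\\
$T^4$&$(3,4,4)$&$h=4$ for $n=5$; \ $h=5$ for $n\ge6$\\
$T^{3,3}$&$(4,5,3)$&$h=5$ for $n=7$\\
$T^{3,2,2}$&$(4,5,3)$&$h=5$ for $n\ge8$\\
\hline
\end{tabular}
\end{minipage}
\end{center}

\begin{center}
\begin{minipage}{\textwidth}\centering
Table 2. {\it The remaining algebras.}\\[3pt]
\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|l|l|l|l|}
\hline
$h$&&multiplication table&type&dimension&name in \cite{Vol}\\
\hline
3&$\al F$&$e_1e_2=e_4,\ e_1e_3=e_5,\ e_2e_3=e_6$&$(3,3,2)$&$n\ge6$&$T^{2,2}(\epsilon_{23}^{n-2})$\\
&$\al G$&$e_1e_2=e_5,\ e_1e_3=e_2e_4=e_6$&$(2,4,2)$&$n\ge6$&$T^{2,2}(\epsilon_{24}^{n})$\\
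\hline
4&$\al C$&$e_1e_2=e_3,\ e_1e_3=e_2e_4=e_5$&$(2,4,3)$&$n\ge5$&$T^{3}(\epsilon_{24}^{n})$\\
&$\al D$&$e_1e_2=e_5,\ e_3e_4=e_6$&$(2,4,2)$&$n\ge6$&$T^{2,2}(\epsilon_{34}^{n})$\\
&$\al E$&$e_1e_2=e_3,\ e_1e_3=e_4,\ e_2e_3=e_5$&$(3,3,3)$&$n\ge5$&$T^{3}(\epsilon_{23}^{n-1})$\\
&$\al H$&$e_1e_2=e_5,\ e_1e_3=e_6,\ e_1e_4=e_2e_3=e_7$&$(3,4,2)$&$n\ge7$&$T^{2,2,2}(\epsilon_{23}^{n})$\\
\hline
5&$\al M$&$e_2e_3=e_4,\ e_1e_2=e_5,\ e_1e_3=e_6,$&$(4,6,2)$&$n=7$&$T^{2,2,2}(\epsilon_{23}^4-\epsilon_{26}^7+\epsilon_{35}^7)$\\
&&$e_1e_4=-e_2e_6=e_3e_5=e_7$&&&\\
&$\al N$&$e_1e_2=e_3,\ e_3e_4=e_5$&$(2,4,3)$&$n\ge5$&$T^{3}(\epsilon_{34}^{n})$\\
&$\al P$&$e_1e_2=e_5,\ e_1e_3=e_6,\ e_3e_4=e_7$&$(3,4,2)$&$n\ge7$&$T^{2,2,2}(\epsilon_{24}^{n})$\\
&$\al Q$&$e_1e_2=e_6,\ e_1e_3=e_4e_5=e_7$&$(2,5,2)$&$n\ge7$&$T^{2,2}(\epsilon_{45}^{n})$\\
&$\al R$&$e_1e_2=e_3,\ e_1e_3=e_4e_5=e_6$&$(2,5,3)$&$n=6$&$T^{3}(\epsilon_{45}^{6})$\\
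&$\al S$&$e_1e_2=e_5,\ e_1e_3=e_4,\ e_1e_4=e_2e_3=e_6$&$(3,4,3)$&$n\ge6$&$T^{3,2}(\epsilon_{23}^{n})$\\
&$\al Z$&$e_1e_2=e_3,\ e_1e_3=e_4,\ e_1e_4=e_2e_3=e_5$&$(3,4,4)$&$n=5$&$T^{4}(\epsilon_{23}^{5})$\\
\hline
\end{tabular}
\end{minipage}
\end{center}

The tables of \cite{Vol} turn into ours after renumbering the basis. Before
renumbering, one replaces $e_1$ by $e_1+e_4$ for $\al D$ and $\al N$, and by
$e_1-e_2$ for $\al P$.

\begin{Def}
An algebra is {\it listed} if it is isomorphic to an entry of Table~1 or Table~2
in a dimension allowed there. It is {\it large} if it degenerates, possibly
trivially, to a listed algebra with $h=5$.
\end{Def}

\begin{lemma}\label{inv}
The listed algebras have the following properties.
\begin{enumerate}
\item No algebra of Table~2 and no $\eta_m$ with $m\ge2$ has an abelian hyperplane.
\item The Jacobi identity holds in $\al C,\al R,\al S,\al Z$ and fails in $\al N$.
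\item Condition \eqref{sq} holds in $\al C,\al G,\al H,\al S,\al M$ and fails in
$\al D,\al P,\al Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A non-abelian $T^\lambda$ has $s=d+1$, and all its forms have rank at most
$2$. The algebras $\al E$ and $\al F$ have $s=d$. Each of the others has a form
of rank at least $4$.

(2) The first claim is read off from Table~2. In $\al N$ the identity fails on
$e_1,e_2,e_4$.

(3) In $\al C,\al G,\al H,\al S$ the vectors $e_1,\dots,e_4$ form a basis modulo
the annihilator. So every $\pi(U)$ is a multiple of
$[e_1e_2][e_3e_4]-[e_1e_3][e_2e_4]+[e_1e_4][e_2e_3]$. This equals $-[e_5]^2$,
$-[e_6]^2$, $[e_7]^2$ and $[e_6]^2$, respectively. In $\al D$ and $\al P$ take
$U=\la e_1,e_2,e_3,e_4\ra$, and in $\al Q$ take $U=\la e_1,e_2,e_4,e_5\ra$. Then
$\pi(U)$ is a product of two independent vectors, so it is not a square.

The algebra $\al M$ is $V\oplus\Lambda^2V\oplus\Lambda^3V$ with
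$V=\la e_1,e_2,e_3\ra$. Here $ab=a\wedge b$ for $a\in V$, and
$\al M^2=\Lambda^2V\oplus\la e_7\ra$ is abelian. Since $n=7$, a four-dimensional
$U$ contains some $0\ne w\in\al M^2$. As $w\al M\subset\la e_7\ra$, there is a
basis $x,y,z,w$ of $U$ with $xw=yw=0$. Thus $\pi(U)=[xy][zw]$. If $zw\neq0$, then
the component of $w$ in $\Lambda^2V$ is nonzero. It defines a plane in $V$ that
contains the $V$-components of $x$ and $y$. Hence $xy\in\la w,e_7\ra$, and
$\pi(U)$ is a multiple of $[e_7]^2$.
\end{proof}

\begin{lemma}\label{down}
A listed algebra with $h\ge1$ degenerates non-trivially to a listed algebra
with the value $h-1$.
\end{lemma}
\begin{proof}
We have $\eta_m\to\eta_{m-1}$ by Corollary~\ref{tools}(1). By \eqref{dom}, we can
remove a two from $T^{2,\dots,2}$, and we have
$$
T^3\to T^2\ (n=4),\quad T^3\to T^{2,2}\ (n\ge5),\quad T^{3,2},T^4\to T^3,\quad
T^4,T^{3,3},T^{3,2,2}\to T^{3,2}\ (n\ge6).
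$$
Corollary~\ref{tools}(2) gives $\al P\to\al D$ with $U=\la e_1,e_2,e_3,e_4\ra$.
It gives $\al Q,\al R\to\al D$ with $U=\la e_1,e_2,e_4,e_5\ra$, and
$\al M\to\al H$ with $U=\la e_1,e_2,e_3,e_4-e_7\ra$. All degenerations so far
change the type.

Corollary~\ref{tools}(3) with $x=e_1$ gives
$$
\al F,\al G\to T^{2,2},\quad \al C,\al E\to T^3,\quad \al H\to T^{2,2,2},\quad
\al S\to T^{3,2},\quad \al Z\to T^4.
$$
Finally, Lemma~\ref{weights} gives
$$
\begin{array}{lll}
\al D\to\al G&\text{from }\ e_1+e_3,\ e_2+e_4,\ e_4,\ -e_3,\ e_5+e_6,\ e_6
&\text{with weights }1,2,3,2,3,4,\\[2pt]
\al N\to\al C&\text{from }\ e_1-e_4,\ e_2+e_3,\ e_3+e_5,\ e_4,\ e_5
&\text{with weights }1,2,3,2,4.
\end{array}
$$
These nine degenerations are non-trivial by Lemma~\ref{inv}.
\end{proof}

\begin{lemma}\label{anti}
If $X$ and $Y$ are different entries with the same $n$ and the same $h$, then
$X\not\to Y$.
\end{lemma}
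\begin{proof}
Suppose that $X\to Y$. Then the type of $Y$ is at most that of $X$ in each
coordinate. If $X=\eta_m$, then $d(Y)\le1$, and there is no such $Y$. If
$X=T^\lambda$, then $Y=T^\mu$ by Lemma~\ref{inv}(1). But two such entries with
equal $n$ and $h$ have incomparable types. If $X$ is in Table~2, the types leave
only the pairs
$$
(X,Y)=(\al R,\al N),\ (\al S,\al N),\ (\al Z,\al N),\quad
(\al C,\al D),\ (\al H,\al D),\ (\al S,\al P),\ (\al M,\al P),\ (\al M,\al Q).
$$
Lemma~\ref{inv}(2) excludes the first three, and Lemma~\ref{inv}(3) the other five.
\end{proof}

\begin{lemma}\label{beyond}
In every dimension, each of $\eta_m$, $T^\lambda$, $\al M$, $\al R$ is listed or
large. In particular, $\al M$ and $\al R$ are always large.
\end{lemma}
\begin{proof}
If $m>5$, then $\eta_m\to\eta_5$. Suppose that $T^\lambda$ is not listed. If
$\lambda_1\ge4$, then $n\ge6$ and $T^\lambda\to T^4$. If $\lambda_1=3$, then
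$n\ge8$ and either $\lambda_2=3$ or $\lambda_3=2$, so $T^\lambda\to T^{3,2,2}$.
If $\lambda_1=2$, then $T^\lambda\to T^{2,2,2,2,2}$.

For $n\ge8$, Corollary~\ref{tools}(2) with $U=\la e_1,e_2,e_3,e_5+e_8\ra$ gives
$\al M\to\al P$. For $n\ge7$, it gives $\al R\to\al Q$ with
$U=\la e_1,e_2,e_3+e_7,e_4,e_5\ra$.
\end{proof}

\section{$2$-Engel algebras}

In this section we show that every $2$-Engel algebra is listed or large.

\begin{lemma}\label{M}
If $A$ is $2$-Engel and $AA^2\ne0$, then $A$ is large.
\end{lemma}
\begin{proof}
The multilinear maps $a_1(a_2a_3)$ and $a_1(a_2(a_3a_4))$ vanish when two
adjacent arguments coincide, so they are alternating. Choose $x,y,z$ with
$v=x(yz)\ne0$. Then $v=-y(xz)=z(xy)$ and $xv=yv=zv=0$. For $a,b\in\{x,y,z\}$ and
$w\in\la yz,xy,xz,v\ra$ we have $bw\in\la v\ra$, and hence $w(ab)=a(bw)=0$. So
sending $e_1,\dots,e_7$ to $x,y,z,yz,xy,xz,v$ defines a homomorphism from the
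seven-dimensional algebra $\al M$ to $A$. It is injective, because every nonzero
ideal of $\al M$ contains $e_7$. Now apply Corollary~\ref{tools}(1) and
Lemma~\ref{beyond}.
\end{proof}

\begin{lemma}\label{2step}
If $AA^2=0$, then $A$ is listed or large.
\end{lemma}
\begin{proof}
Let $W$ be the space of forms of $A$. By Corollary~\ref{tools}(2), applied to a
complement of $\Ann(A)$, we have $A\to B(W')$ for every nonzero $W'\subset W$.

If $d\le1$, then $A$ is $\kk^n$ or some $\eta_m$. Suppose that all nonzero forms
in $W$ have rank $2$. They then represent pairwise intersecting lines in a
projective space, and such lines have a common point or lie in a plane. So $W$
is $\la e^{12},\dots,e^{1,d+1}\ra$ or $\la e^{12},e^{13},e^{23}\ra$, and $A$ is
$T^{2,\dots,2}$ or $\al F$. In view of Lemma~\ref{beyond}, we may now assume that
$d\ge2$ and that some $\gamma\in W$ has rank at least $4$. Then $s\ge4$.

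{\it Case $s\ge5$.} Choose $\delta\in W\setminus\la\gamma\ra$. If $\rk\gamma=4$,
choose it so that $\rad\gamma\not\subset\rad\delta$. We may replace $A$ by
$B(\la\gamma,\delta\ra)$. By Lemma~\ref{prop}, the functionals $\gamma(x,\cdot)$
and $\delta(x,\cdot)$ are independent for generic $x$. This means that $xA=A^2$.
If $\rk\gamma=4$, a generic $x$ also satisfies $x\cdot\rad\gamma\ne0$. Fix such
an $x$, and put $K=\ker L_x$.

A $\gamma$-isotropic subspace of codimension $2$ exists only if $\rk\gamma=4$,
and then it contains $\rad\gamma$. So $K$ is not isotropic, and $k_1k_2\ne0$ for
some $k_1,k_2\in K$. Choose $y,z$ such that $xz=k_1k_2$ and $A^2=\la xy,xz\ra$.
The vectors
$$
x,\ y,\ z,\ k_1,\ k_2,\ xy,\ xz
$$
are independent, as one sees by multiplying a relation by $x$, $k_1$, $k_2$ and
$y$ in turn. With the weights $1,3,3,2,2,4,4$, Lemma~\ref{weights} gives
$A\to\al Q$.

{\it Case $s=4$.} The forms of rank at most $2$ on $A/\Ann(A)$ are the zeros of
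the quadratic form $\Pf$. Identifying $4$-forms with scalars, we have
$\Pf(\alpha+\beta)=\Pf\alpha+\Pf\beta+\alpha\wedge\beta$.

Suppose first that $W$ contains zeros $\alpha,\beta$ of $\Pf$ with
$\alpha\wedge\beta\ne0$. In a suitable basis they are $e^{12}$ and $e^{34}$. If
$d=2$, then $A\cong\al D$. Otherwise $W$ contains a nonzero element of
$\la e^1,e^2\ra\wedge\la e^3,e^4\ra$. After a change of bases in the two planes,
it is $e^{13}+ce^{24}$. Thus $A\to B(\la e^{12},e^{34},e^{13}+ce^{24}\ra)$.
Rescaling $e_4$ multiplies $c$ by any nonzero scalar, so we may pass to the limit
$c=0$. Hence $A\to\al P$.

If there are no such $\alpha,\beta$, then the zeros of $\Pf$ in $W$ form a
subspace $W_0$. A quadratic form on a plane has a nontrivial zero, so
$W=W_0\oplus\la\gamma\ra$. For $\alpha\in W_0$ the function
$\Pf(\gamma+t\alpha)=\Pf\gamma+t\,\gamma\wedge\alpha$ has no root. Hence
$W\wedge W_0=0$.

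If $d=2$, write $W_0=\la e^{12}\ra$. Then $\gamma=e^1\wedge a+e^2\wedge b$, where
$e^1,e^2,a,b$ are independent, and so $A\cong\al G$. If $d\ge3$, we may assume
that $e^{12},e^{13}\in W_0$. Then $W\subset\la e^{12},e^{13},e^{14},e^{23}\ra$.
The inclusion is proper, since $e^{14}\wedge e^{23}\ne0$. As $\Pf\gamma\neq0$,
rescaling $e_4$ gives $W=\la e^{12},e^{13},e^{14}+e^{23}\ra$. So $A\cong\al H$.
\end{proof}

\section{Algebras that are not $2$-Engel}

In this section we show that the remaining Engel algebras are also listed or
large. We begin by dividing all Engel algebras into four classes.

\begin{lemma}\label{cases}
An Engel algebra $A$ satisfies at least one of the following conditions:
\begin{enumerate}
\item[\rm(a)] $A\cong T^\lambda$ for some $\lambda$;
\item[\rm(b)] $d\le2$;
\item[\rm(c)] $d=s=3$;
\item[\rm(d)] some $L_x$ has rank at least $3$, and $\dim U^2=3$ for some
three-dimensional subspace $U$.
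\end{enumerate}
\end{lemma}
\begin{proof}
Fix $x$ for which $r=\rk L_x$ is maximal, and put $K=\ker L_x$.

Suppose that $r\le2$. We first show that $AK\subset xA$. Let $xz_1,\dots,xz_r$ be
a basis of $xA$, and let $y\in A$ and $k\in K$. For $t\ne0$ the $r+1$ vectors
$(x+ty)z_i$ and $yk=t^{-1}(x+ty)k$ lie in the image of $L_{x+ty}$, so they are
dependent. They stay dependent at $t=0$, which gives $yk\in xA$.

If $A^2=xA$, we are in case (b). Otherwise $r=2$, $d=3$, and $yz\notin xA$ for
every basis $y,z$ of $A$ modulo $K$. For $y\notin K$ the maximality of $r$ then
gives $yA=\la xy,yz\ra$. Hence $Ky\subset yA\cap xA=\la xy\ra$. By
Lemma~\ref{prop}, $L_k$ is a multiple of $L_x$ for each $k\in K$. So
$K=\la x\ra\oplus\Ann(A)$, and we are in case (c).

Suppose now that $r\ge3$ and (d) fails. Then $yz\in\la xy,xz\ra$ whenever $xy$
and $xz$ are independent. For $y\notin K$, apply Lemma~\ref{prop} to $L_y$ and
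$L_x$, viewed as maps to $A/\la xy\ra$. This gives a scalar $\xi(y)$ such that
$yz-\xi(y)xz\in\la xy\ra$ for all $z$. Exchanging the roles of $y$ and $z$, we
get
\begin{equation}\label{xi}
yz=\xi(y)\,xz-\xi(z)\,xy
\end{equation}
whenever $xy$ and $xz$ are independent. For a fixed $y\notin K$, this shows that
$\xi(z)$ agrees on a dense open set with a linear function $\ell(z)$. So
\eqref{xi} holds with $\ell$ in place of $\xi$ for generic $y,z$, and hence for
all $y,z$. Thus $\ker\ell$ is an abelian hyperplane, and (a) holds by
Lemma~\ref{engel}(2).
\end{proof}

Class (a) is covered by Lemma~\ref{beyond}. The next lemma is the main step of
the proof.

\begin{lemma}\label{generic}
Let $A$ be an Engel algebra that satisfies {\rm(d)} and is not $2$-Engel. Then
either $n\ge6$ and $A\to\al S$, or $n=5$ and $A\to\al Z$.
\end{lemma}
\begin{proof}
A generic $x$ has $\rk L_x\ge3$ and $L_x^2\ne0$. Since $\la x\ra\cap xA=0$, the
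same holds for the operator induced on $A/\la x\ra$. So its Jordan type $\lambda$
has $\lambda_1\ge4$, or else $\lambda_1=3$ and $\lambda_2\ge2$. In particular,
$n\ge5$.

Let $U$ be a three-dimensional subspace. Every element of $\Lambda^2U$ is
decomposable, so every element of $U^2$ is a single product of two elements of
$U$. By Lemma~\ref{engel}(1),
\begin{equation}\label{key}
U\cap U^2\ne0\quad\Longrightarrow\quad U=\la x,y,xy\ra\ \text{ for some }x,y.
\end{equation}
By (d), a generic $U$ has $\dim U^2=3$.

{\it Case $n\ge6$.} The subspace $\la x,y,xy\ra$ depends only on the plane
$\la x,y\ra$. So such subspaces form a family of dimension at most $2(n-2)$. The
Grassmannian of three-dimensional subspaces has dimension $3(n-3)>2(n-2)$. Hence
a generic $U$ has $U\cap U^2=0$. In other words,
$$
x,\ y,\ z,\ xy,\ xz,\ yz
$$
are independent for generic $x,y,z$. Next, $\lambda$ dominates $(3,2,1,\dots,1)$,
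so $A\to T^\lambda\to T^{3,2}$. The vectors
$$
x,\ y,\ z,\ xy,\ xz,\ x(xy)
$$
are independent for suitable $x,y,z$ in $T^{3,2}$. Therefore they are independent
for generic $x,y,z$ in $A$.

Fix $x,y,z$ with both properties. Choose $\varphi\in A^*$ that vanishes on
$\la x,y,z,xy,xz\ra$ and has $\varphi(x(xy))=1$ and $\varphi(yz)\ne0$. By
subtracting a multiple of $y$ from $z$ and then rescaling $z$, we arrange that
$\varphi(x(xz))=0$ and $\varphi(zy)=1$. Give the vectors $x,z,y,xy,xz,x(xy)$ the
weights $1,2,2,3,3,4$, and complete the basis inside $\ker\varphi$.
Lemma~\ref{weights} gives $A\to\al S$.

{\it Case $n=5$.} Here $\lambda=(4)$, so
\begin{equation}\label{chain}
x,\ y,\ xy,\ x(xy),\ x(x(xy))
\end{equation}
is a basis for generic $x,y$. The open condition $U+U^2=A$ holds for
$U=\la x,y,x(xy)\ra$. So some $U$ satisfies both $U+U^2=A$ and $\dim U^2=3$. This
$U$ meets $U^2$, because $n=5$. By \eqref{key}, the vectors
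$x,y,xy,x(xy),y(xy)$ form a basis for some $x,y$, and hence for generic $x,y$.

We can therefore choose $x,y$ so that the last coordinate of $y(xy)$ in the basis
\eqref{chain} is nonzero. Rescaling $y$ makes it equal to $1$. With the weights
$1,2,3,4,5$, Lemma~\ref{weights} gives $A\to\al Z$.
\end{proof}

Classes (c) and (b) are handled directly.

\begin{lemma}\label{d3}
If $A$ is Engel, $AA^2\ne0$ and $d=s=3$, then $A\cong\al E$.
\end{lemma}
\begin{proof}
Choose $x,y$ such that $xy$ is not central. By Lemma~\ref{engel}(1), the images
of $x,y,xy$ form a basis of the Engel algebra $\bar A=A/\Ann(A)$. The operator
$L_x^2$ vanishes on the plane $\bar A/\la x\ra$. By the same lemma, $x(xy)=0$ in
$\bar A$. So $x(xy)$ is central in $A$, and likewise $y(xy)$ is central. These
two vectors are independent, because together with $xy$ they span $A^2$.
\end{proof}

\begin{lemma}\label{d2}
If $A$ is Engel, $AA^2\ne0$ and $d\le2$, then $A$ is listed or large.
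\end{lemma}
\begin{proof}
Some $L_a$ is nonzero and nilpotent on $A^2$. So $A^2$ has a basis $u,v$ in
which the matrix of $L_a$ is
$\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. For every $b$, the
operator $L_b+tL_a$ on $A^2$ has zero determinant for all $t$. This forces the
matrix of $L_b$ to be lower triangular, and hence strictly lower triangular. Thus
$v$ is central and $bu=f(b)v$, where $f\ne0$ is linear and $f(u)=f(v)=0$. Let
$\alpha(b,c)$ be the coefficient of $u$ in $bc$. Then $\alpha\ne0$ and
$u,v\in\rad\alpha$. Choose $x$ with $f(x)=1$.

{\it Case 1: $\alpha(y,z)=1$ for some $y,z\in\ker f$.} Adding a combination of
$y$ and $z$ to $x$, we get $\alpha(x,y)=\alpha(x,z)=0$. Adding multiples of $u$
to $y$ and $z$, we then get $xy=xz=0$. The vectors $y,z,yz,-x,v$ are independent,
as one sees by applying $\alpha(\cdot,y)$, $\alpha(\cdot,z)$ and $f$. They span
a subalgebra $\al N$, which is graded by $1,1,2,1,3$. So $A\to\al N$.

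{\it Case 2: $\alpha$ vanishes on $\ker f$.} Since $\alpha\ne0$ and $xu=v$, the
operator $L_x$ maps $\ker f$ onto $A^2$. Choose $y\in\ker f$ with $xy=u$, and put
$K=\ker f\cap\ker L_x$. Then
$$
A=\la x,y,u\ra\oplus K,\qquad v\in K,\qquad yu=0,\qquad xK=uK=0,\qquad
yK+K^2\subset\la v\ra.
$$
Suppose that $K^2=0$. Then $A\cong T^3$ if $yK=0$, and $A\cong\al C$ if $yK\ne0$.
Suppose instead that $k_1k_2=v$ for some $k_1,k_2\in K$. Adding a combination of
$k_1$ and $k_2$ to $y$, we get $yk_1=yk_2=0$. Now $x,y,u,k_1,k_2,v$ span a
subalgebra $\al R$, which is graded by $1,2,3,2,2,4$. So $A\to\al R$, and $A$ is
large by Lemma~\ref{beyond}.
\end{proof}

\section{Main Theorem}

We can now prove the classification. With the dictionary in Table~2, the
following statement contains Theorems 9.1, 9.3 and 9.6 of \cite{Vol}.

\begin{theorem}\label{main}
Let $A$ be an $n$-dimensional anticommutative Engel algebra over an algebraically
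closed field. Then $\lev(A)\le5$ if and only if $A$ is listed, and in that case
$\lev(A)=h$. Moreover, $\lev(A)\le2$ if $n\le4$. Explicitly, up to isomorphism:
\begin{itemize}
\item the algebras of level $3$ are $T^3$ $(n\ge5)$; \ $\al F$, $\al G$ $(n\ge6)$;
\ $\eta_3$, $T^{2,2,2}$ $(n\ge7)$;
\item the algebras of level $4$ are $T^4$ $(n=5)$; \ $\al C$, $\al E$ $(n\ge5)$;
\ $\al D$, $T^{3,2}$ $(n\ge6)$; \ $\al H$ $(n\ge7)$; \ $\eta_4$, $T^{2,2,2,2}$
$(n\ge9)$;
\item the algebras of level $5$ are $\al Z$ $(n=5)$; \ $\al N$ $(n\ge5)$;
\ $\al R$ $(n=6)$; \ $\al S$, $T^4$ $(n\ge6)$; \ $\al M$, $T^{3,3}$ $(n=7)$;
\ $\al P$, $\al Q$ $(n\ge7)$; \ $T^{3,2,2}$ $(n\ge8)$; \ $\eta_5$,
$T^{2,2,2,2,2}$ $(n\ge11)$.
\end{itemize}
\end{theorem}
\begin{proof}
Every Engel algebra is listed or large. For $2$-Engel algebras this follows from
Lemmas \ref{M} and \ref{2step}. For the others it follows from Lemma~\ref{cases}
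together with Lemmas \ref{beyond}, \ref{generic}, \ref{d3} and \ref{d2}.

By Lemma~\ref{down}, a listed algebra has level at least $h$. An algebra that is
not listed degenerates non-trivially to one with $h=5$, so its level is at least
$6$.

We show by induction on $h$ that a listed algebra $X$ has level at most $h$. If
this fails, there is a non-trivial degeneration $X\to B$ with $\lev(B)\ge h$. The
algebra $B$ is Engel, so it is listed or large. By the induction hypothesis, it
is not listed with a value smaller than $h$. Hence Lemma~\ref{down} gives a
possibly trivial degeneration $B\to Y$, where $Y$ is listed with the value $h$.
By Lemma~\ref{anti}, $Y=X$. So $X\to B\to X$ and $B\cong X$, a contradiction.

For $n\le4$ all entries have $h\le2$. So no algebra of such a dimension is large,
and every Engel algebra of such a dimension has level at most $2$.
\end{proof}

\begin{coro}
Let $h\le5$. An anticommutative Engel algebra $A$ has infinite level $h$ if and
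only if, for some $m$ with $n+m\ge11$, the algebra $A\oplus\kk^m$ is listed with
the value $h$.
\end{coro}
\begin{proof}
The entries and their values $h$ are the same in all dimensions from $11$ on.
\end{proof}

\begin{coro}
The anticommutative Engel algebras of level at most five are nilpotent Malcev
algebras. The only ones that are not Lie algebras are $\al N$ and, if
$\operatorname{char}\kk\ne3$, the algebra $\al M$.
\end{coro}
\begin{proof}
Nilpotency and the Jacobi identity are read off from the tables. In $\al M$ we
have $e_1(e_2e_3)+e_2(e_3e_1)+e_3(e_1e_2)=3e_7$. All products of four elements
vanish in $\al M$ and $\al N$, so both satisfy the Malcev identity.
\end{proof}

\end{document}
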